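\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[nottoc]{tocbibind}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newtheorem{assumption}{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\mdeg}{\operatorname{mdeg}}
\newcommand{\level}{\operatorname{level}}
\newcommand{\fin}{\hfill\ensuremath{\vartriangleleft}}
\newcommand{\itm}[1]{\item[\textbf{#1)}]}

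\title{The quartic degree bound for rational surfaces is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct complex rational surfaces of degree at most $d$ in $3$-space
whose parametrizations all have degree at least $(d-5)^4/16$.
Hence the exponent in Schicho's upper bound $3d^4$ is optimal,
which settles a question of Haase and Schicho.
The same exponent is optimal for the length of the adjoint chain
and for the minimal degree of rational curves that cover the surface.
It remains optimal for smooth surfaces, and already for blowups of the plane in ten points.
The construction is explicit and comes with an algorithm for the implicit equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Passing from an equation to a parametrization is one of the oldest problems in algebraic geometry.
A rational plane curve of degree $d$ is parametrized by forms of degree $d$.
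For a rational surface the forms may have base points,
and their degree may have to be much larger than the degree of the surface.
How much larger?

We construct in Theorem~\ref{thm:main} rational surfaces for which the answer
is the fourth power of the degree, up to a constant factor.
The smallest degree of a birational parametrization of a surface $X$ is called its
\textit{parametric degree} $\pdeg X$.
Two invariants are closely related to it.
The \textit{minimal family degree} $\mdeg X$ is the smallest degree of a family of rational curves that covers $X$.
The \textit{level} of $X$ measures how often the canonical class can be added
to the class of hyperplane sections before the sum ceases to be effective.
See \S\ref{sec:def} for the definitions.

Schicho proved that the level and the parametric degree of a rational surface of degree $d$
are bounded by a constant times $d^4$ \citep{sch00,sch06}.
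Haase and Schicho pointed out that the exponent $4$ might not be optimal,
and that the level of a toric surface even admits a linear bound \citep[Section~4]{hs13}.
Corollary~\ref{cor:main} shows that the exponent cannot be lowered.

\begin{corollary}
\textbf{(optimal degree bounds)}
\label{cor:main}
\\
Let $d\geq 6$ and let $X$ range over the complex rational surfaces of degree at most $d$ in projective space.
\begin{itemize}[topsep=2pt,itemsep=2pt]
\itm{a} $\frac{1}{16}(d-5)^4\leq \max \pdeg X\leq 3d^4$.
\itm{b} $\frac{1}{24}(d-5)^4\leq \max \mdeg X\leq d^4$.
\itm{c} $\frac{1}{48}(d-5)^4\leq \max \level X\leq \frac{1}{2}d^4$.
\end{itemize}
A single surface in $\PP^3$ satisfies the three lower bounds,
and for this surface the lower bound in a) also holds for parametrizations that are not birational.
\begin{itemize}[topsep=2pt]
\itm{d}
There exist a constant $c>0$ and smooth surfaces $X'\subset\PP^5$ of arbitrarily large degree,
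each isomorphic to a blowup of the plane in ten points,
such that $\pdeg X'$, $\mdeg X'$ and $\level X'$ are at least $c\,(\deg X')^4$.
\end{itemize}
\end{corollary}

The lower bounds are new, whereas the upper bounds are known and are recalled in \S\ref{sec:upper}.
Centers of blowups are allowed to be infinitely near.
The number ten in Corollary~\ref{cor:main}.d) cannot be decreased (see Remark~\ref{rmk:ten}).
We do not determine the best constants,
and we do not know whether the exponent $4$ is attained by surfaces that are defined over the real numbers.

Parametrizations of implicitly given surfaces are needed in geometric modeling,
and they can be computed with the method of adjunction \citep{sch98}.
By Corollary~\ref{cor:main}, this method takes a number of steps of order $d^4$ in the worst case,
and no other method can guarantee an output whose degree is of smaller order.
The effect is visible in low degree: there is a rational surface of degree at most $13$
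without a parametrization of degree below $925$ (see Example~\ref{exm:table}).
Algorithm~\ref{alg:eq} computes the equations of our surfaces.

The idea for Theorem~\ref{thm:main} is to let a group of order $3n$, where $n=a^2-a+1$,
act on the product of an elliptic curve and a smooth plane curve $\Gamma$ of degree $a+1$.
The quotient is rational and carries two fibrations.
One is elliptic with a fiber of multiplicity $n$,
and it forces every covering family of rational curves to meet the fibers of the other in at least $n^2/3$ points.
These other fibers are copies of $\Gamma$, and we place them in a pencil of planes in $\PP^3$.
The surface that they sweep out has degree linear in $a$, while $n^2$ is quartic in $a$.

The fastest growth that we found in the literature is quadratic.
It is due to Schicho, who gave surfaces with parametric degree of order $d^2$ and level $d/2$ \citep[Section~4]{sch06}.
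Lubbes extended the upper bound for the level to birationally ruled surfaces
and derived an upper bound for the minimal family degree \citep{lub-bound}.
He showed that these bounds are tight in a combinatorial sense,
namely for sequences of integers that obey the numerical rules of an adjoint chain.
Our surfaces show that the order of growth is attained geometrically.
The ingredients of the construction are classical.
The curves $\Gamma$ generalize the Klein quartic and are named after Hurwitz \citep{hur08},
quotients of products of curves are analyzed in \citep{ser96},
and rational elliptic surfaces with a multiple fiber are known as Halphen surfaces \citep[Section~2]{cd12}.

\section{Preliminaries}

\subsection{}
\label{sec:big}

All varieties are defined over $\C$, and $\equiv$ denotes numerical equivalence of $\Q$-divisors.
We use the following properties of big classes on a smooth projective surface \citep[Section~2.2]{laz04}.
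Bigness depends only on the numerical class, and a big class has an effective positive multiple.
A class remains big if we add an effective class or pull it back along a birational morphism.
If $B^2>0$, then $B$ or $-B$ is big by the Riemann-Roch theorem.
Thus $B$ is big if $B^2>0$ and $B\cdot D>0$ for some nef class~$D$.

\subsection{}
\label{sec:def}

Let $X\subset\PP^N$ be a rational surface and let $Y\to X$ be a resolution of its singularities.
We write $H$ for the pullback of the class of hyperplane sections and $K$ for the canonical class of $Y$.
\begin{itemize}[topsep=2pt,itemsep=2pt]
\item
A \textit{parametrization} of $X$ is a dominant rational map $\PP^2\dashrightarrow X$.
It has \textit{degree} $k$ if it is given by forms of degree $k$ without a common factor.
The \textit{parametric degree} $\pdeg X$ is the smallest degree of a birational parametrization.

\item
A \textit{covering family of rational curves} is an irreducible algebraic family of curves on $X$
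whose union is dense and whose general member is integral of geometric genus zero.
The \textit{minimal family degree} $\mdeg X$ is the smallest degree of the general member of such a family.

\item
The \textit{level} of $X$ is defined as
\[
\level X:=\sup\{\,t\in\Q \mid \text{a positive multiple of } H+tK \text{ is effective}\,\}.
\]
It does not depend on the resolution \citep[Section~3]{sch06}.
Its integral part is the number of steps in the \textit{adjoint chain},
where each step contracts the exceptional curves orthogonal to $H$ and replaces $H$ by $H+K$ \citep[Section~2]{hs13}.
\end{itemize}

For birational parametrizations, assertion a) of the next lemma is due to Schicho \citep[Section~4]{sch06}.
Assertion b) rests on the fact that a covering family of rational curves has canonical degree at most $-2$,
for which we follow Lubbes \citep[Lemma~3]{lub-real}.
One argument gives both.

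\begin{lemma}
\textbf{(lower bounds from the level)}
\label{lem:level}
\\
Let $X\subset\PP^N$ be a rational surface.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\itm{a} Every parametrization of $X$ has degree at least $3\level X$.
\itm{b} We have $\mdeg X\geq 2\level X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\geq0$ be such that a positive multiple of $H+tK$ is effective.
Suppose that $g\colon W\to Y$ is a surjective morphism from a smooth projective surface and that $L$ is a nef class on $W$.
Since $K_W-g^*K$ is the class of the ramification divisor, we have
\begin{equation}
\label{eqn:ram}
0\leq g^*(H+tK)\cdot L\leq g^*H\cdot L+t\,K_W\cdot L.
\end{equation}

a) Given a parametrization of degree $k$, let $W\to\PP^2$ resolve the indeterminacies of the induced map to $Y$,
and let $L$ be the pullback of the class of lines.
Then $g^*H\cdot L=k$ and $K_W\cdot L=-3$, so that $k\geq 3t$ by \eqref{eqn:ram}.

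b) Given a covering family of rational curves of degree $k$,
we restrict it to a general curve in its parameter space and resolve the singularities of the total space.
This yields $g\colon W\to Y$ together with a fibration of $W$
whose general fiber $L$ is a smooth rational curve that maps birationally to a member of the family.
Then $g^*H\cdot L=k$ and $K_W\cdot L=-2$, so that $k\geq 2t$ by \eqref{eqn:ram}.
\end{proof}

\subsection{}
\label{sec:upper}

The following results are used only for the upper bounds in Corollary~\ref{cor:main}.

\begin{proposition}
\textbf{(known upper bounds)}
\label{prp:upper}
\\
Let $X\subset\PP^N$ be a rational surface of degree $d$ and let $\beta:=H\cdot K$.
\begin{itemize}[topsep=0pt,itemsep=0pt]
\itm{a} We have $\level X\leq \frac12 d^4$ and $\pdeg X\leq 3d^4$.
\itm{b} We have $\mdeg X\leq (\beta+1)^2+d+1$, and in particular $\mdeg X\leq d^4$.
\end{itemize}
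\end{proposition}

\begin{proof}
Assertion a) is deduced from \citep[Lemma~8]{sch00} in \citep[Section~5 and Theorem~20]{sch06}.
The first inequality in b) is \citep[Theorem~1 and Corollary~1]{lub-bound} for arithmetic genus zero.
The second is clear for the plane, so let $d\geq2$.
The sectional genus $\frac12(d+\beta)+1$ lies between $0$ and $\frac12(d-1)(d-2)$.
Hence $|\beta+1|\leq d^2-1$, and $(d^2-1)^2+d+1\leq d^4$.
\end{proof}

\section{Rational surfaces of large level}
\label{sec:main}

\subsection{}

\begin{assumption}
\label{asm:1}
Throughout \S\ref{sec:main} and \S\ref{sec:alg} we fix an integer $a\geq3$ with $a\not\equiv 2 \pmod 3$, and we set
\[
n:=a^2-a+1,\qquad \omega:=e^{2\pi i/3},\qquad \Lambda:=\Z[\omega].
\]
Notice that $n\geq7$ and that $n$ is the norm of $a+\omega$. We define
\[
E:=\C/(a+\omega)\Lambda,\qquad T:=\Lambda/(a+\omega)\Lambda\subset E,\qquad E':=E/T=\C/\Lambda.
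\]
The group $T$ has order $n$ and $\omega$ acts on it as multiplication by $-a$.
Hence $T$ is generated by the class of $1$.
Since $n=(a+1)(a-2)+3$, the integer $a+1$ is coprime to $n$, so that $1-\omega$ acts invertibly on $T$.
We choose an injective character $\chi\colon T\to\C^*$ and put $\chi_j(b):=\chi(\omega^jb)$ for $j\in\Z/3\Z$.
Thus
\begin{equation}
\label{eqn:chi}
\chi_j^a\,\chi_{j+1}=1.
\end{equation}
Let $G:=T\rtimes\langle\tau\rangle$, where $\tau^3=1$ and $\tau b\tau^{-1}=\omega b$ for $b\in T$.
This group of order $3n$ acts on $E\times\C^3$, and thus on $E\times\PP^2$, by
\begin{align*}
b\cdot(u;\,x_0,x_1,x_2)&:=(u+b;\ \chi_0(b)x_0,\ \chi_1(b)x_1,\ \chi_2(b)x_2),\\
\tau\cdot(u;\,x_0,x_1,x_2)&:=(\omega u;\ x_1,\ x_2,\ x_0).
\end{align*}
The two formulas are compatible because $\chi_j(\omega b)=\chi_{j+1}(b)$.
By \eqref{eqn:chi}, the plane curve
\[
\Gamma:=\{\,x\in\PP^2 \mid x_0^ax_1+x_1^ax_2+x_2^ax_0=0\,\}
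\]
is invariant under $G$.

Let $v$ and $w$ be constant multiples of the Weierstrass functions $\wp$ and $\wp'$ of $\Lambda$
such that $w^2=v^3+1$.
We have $v(\omega u)=\omega v(u)$ and $w(\omega u)=w(u)$.
As $w$ has degree three on $E'$, it identifies $E/G=E'/\langle\omega\rangle$ with $\PP^1$.
\fin
\end{assumption}

\begin{lemma}
\textbf{(group action on $\Gamma$)}
\label{lem:gamma}
\begin{itemize}[topsep=0pt,itemsep=0pt]
\itm{a}
The curve $\Gamma$ is smooth and its canonical class has degree $n-3$.
\itm{b}
We have $\Gamma/G\cong\PP^1$ and the quotient map has three branch points $p_0$, $p_1$ and $p_2$.
The points over $p_0$ are the three coordinate points, and each has stabilizer $T$.
For $i\in\{1,2\}$, the stabilizer of a point over $p_i$ has order three
and is generated by an element of the coset $T\tau$ that acts on the tangent line by $\omega^i$.
\end{itemize}
\end{lemma}

\begin{proof}
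a) Put $m_j:=x_j^ax_{j+1}$.
At a singular point we multiply the partial derivative with respect to $x_j$ by $x_j$ and obtain $am_j+m_{j-1}=0$ for all $j$.
This linear system has determinant $a^3+1\neq0$, so all $m_j$ vanish and the point is a coordinate point.
But at the $j$-th coordinate point the derivative with respect to $x_{j+1}$ is nonzero.
Thus $\Gamma$ is smooth, with canonical degree $(a+1)(a-2)=n-3$.

b) Let $b\in T$ be nonzero.
The numbers $\chi_0(b)$, $\chi_1(b)$ and $\chi_2(b)$ are distinct,
since $\chi$ is injective and $1-\omega$ acts invertibly on $T$.
Hence $b$ fixes exactly the three coordinate points.
If $g$ is the genus of $\Gamma/T$, then the Riemann-Hurwitz formula reads $n-3=n(2g-2)+3(n-1)$, and so $g=0$.

The element $\tau$ permutes the images of the coordinate points in $\Gamma/T\cong\PP^1$ cyclically.
It therefore acts as an automorphism of order three.
Such an automorphism has two fixed points, with derivatives $\omega$ and $\omega^2$.
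Over these two points $T$ acts freely and $\Gamma\to\Gamma/T$ is a local isomorphism.
The description of the stabilizers follows.
\end{proof}

\subsection{}

Let $q\colon E\times\Gamma\to Z:=(E\times\Gamma)/G$ be the quotient map
and let $\sigma\colon Y\to Z$ be the minimal resolution.
From now on $K$ denotes the canonical class of this surface $Y$.
The two projections induce fibrations
\[
\varphi\colon Y\to\Gamma/G\cong\PP^1
\qquad\text{and}\qquad
\psi\colon Y\to E/G\cong\PP^1.
\]
Let $F$ be a general fiber of $\psi$, so that $F\cong\Gamma$,
and let $D$ be the reduced fiber of $\varphi$ over $p_0$, so that $D\cong E'$.
The next lemma is an instance of the analysis of isotrivial fibrations in \citep{ser96}, and we verify it directly.

\begin{lemma}
\textbf{(intersection numbers)}
\label{lem:int}
\begin{itemize}[topsep=0pt,itemsep=0pt]
\itm{a}
The singular locus of $Z$ consists of three points of type $\frac13(1,1)$ and three points of type $A_2$.
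\itm{b}
The classes $F$ and $D$ are nef, and there is a smooth rational curve $C\subset Y$ such that $K\equiv C-D$ and
\[
F^2=D^2=C\cdot D=0,\qquad C^2=-1,\qquad F\cdot D=3,\qquad F\cdot C=n.
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) The group $T$ acts freely on $E$.
By Lemma~\ref{lem:gamma}, a point $(u,y)$ can thus have a nontrivial stabilizer only if $y$ lies over $p_i$ with $i\in\{1,2\}$.
Let $\gamma\in T\tau$ generate the stabilizer of such a point $y$.
Near the fiber over $p_i$, the surface $Z$ is the quotient of $E\times U$ by $\langle\gamma\rangle$,
where $U$ is a disc with a coordinate $s$ on which $\gamma$ acts by $s\mapsto\omega^is$.
On $E$ the element $\gamma$ has the form $u\mapsto\omega u+b$,
so it has $|1-\omega|^2=3$ fixed points, each with derivative $\omega$.
We obtain three singular points of type $\frac13(1,1)$ over $p_1$ and three of type $\frac13(1,2)=A_2$ over $p_2$.
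Moreover, $q$ is \'etale outside a finite set.

b) Let $e$ and $f$ be the numerical classes of $E\times\{y\}$ and $\{u\}\times\Gamma$, so that $e^2=f^2=0$ and $e\cdot f=1$.
The curves $F$ and $D$ avoid the exceptional curves of $\sigma$, and we identify them with their images in $Z$.
Counting the components of their preimages gives
\begin{equation}
\label{eqn:pull}
q^*F\equiv 3n\,f\qquad\text{and}\qquad q^*D\equiv 3e.
\end{equation}
Since $q$ has degree $3n$, it follows that $F$ and $D$ are nef with $F^2=D^2=0$ and $F\cdot D=3$.
A general fiber of $\varphi$ pulls back to the class $3n\,e$ and is therefore numerically equivalent to $nD$.

A point of type $\frac13(1,1)$ is resolved by blowing up the fixed point and then taking the quotient.
The exceptional curve is a smooth rational curve of self-intersection $-3$ and discrepancy $-\frac13$.
The function $s^3$, which defines the fiber over $p_1$, vanishes to order one along this curve.
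It vanishes to order three along the strict transform $C\cong E/\langle\gamma\rangle\cong\PP^1$ of the image of $\{s=0\}$,
and the two curves meet transversally in one point.
If $R_1$, $R_2$ and $R_3$ denote the exceptional curves over $p_1$, then we find that
\begin{equation}
\label{eqn:fiber}
nD\equiv 3C+R_1+R_2+R_3\qquad\text{and}\qquad C\cdot R_i=1.
\end{equation}
We have $C\cdot D=0$, since the two curves lie in different fibers.
Intersecting \eqref{eqn:fiber} with $C$ gives $C^2=-1$, and intersecting it with $F$ gives $F\cdot C=n$.

As $q$ is \'etale outside a finite set, $q^*K_Z$ is the canonical class of $E\times\Gamma$, which is numerically $(n-3)e$.
Hence $\sigma^*K_Z\equiv\frac13(n-3)D$ by \eqref{eqn:pull}.
Points of type $A_2$ have discrepancy zero, and so \eqref{eqn:fiber} yields
\[
K\equiv\tfrac13(n-3)D-\tfrac13(R_1+R_2+R_3)\equiv C-D. \qedhere
\]
\end{proof}

\begin{lemma}
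\textbf{(rationality)}
\label{lem:rat}
\\
The surface $Y$ is a blowup of $\PP^2$ in ten points.
\end{lemma}

\begin{proof}
The class $F+nC$ is nef, since $F$ is nef and $(F+nC)\cdot C=0$.
By Lemma~\ref{lem:int} we have $K\cdot(F+nC)=-3$, so all plurigenera of $Y$ vanish.
A regular $1$-form on $Y$ pulls back to a $G$-invariant regular $1$-form on $E\times\Gamma$.
Such a form is a sum of invariant forms on the two factors, and these are zero because $E/G$ and $\Gamma/G$ are rational.
Thus $Y$ is rational by Castelnuovo's criterion.

Let $Y\to Y_0$ be the contraction of the exceptional curve $C$.
The anticanonical class of $Y_0$ is numerically the image of $D$, so it is nef with self-intersection zero.
Hence $Y_0$ has Picard number ten and contains no smooth rational curve of self-intersection below $-2$.
It follows that $Y_0$ is a blowup of a Hirzebruch surface $\mathbb{F}_k$ with $k\leq2$,
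where for $k=2$ no center lies on the negative section.
In each case $Y_0$ admits a birational morphism to $\PP^2$, and this morphism consists of nine blowups.
\end{proof}

\begin{remark}
\textbf{\textit{(why the adjoint chain is long)}}
\label{rmk:idea}
\\
Let us add $K$ repeatedly to $F$.
We have $(F+tK)\cdot C=n-t$, so $C$ is contracted after $n$ steps.
At that moment the self-intersection has grown to $n^2-6n$.
On the contracted surface we have $K_{Y_0}^2=0$, and each further step lowers the self-intersection by only $6$.
It therefore takes about $n^2/6$ steps to bring it down to zero.
The following proposition is the precise statement that we need.
\fin
\end{remark}

\begin{proposition}
\textbf{(adjoints of the pencil $F$)}
\label{prp:big}
\\
The class $F+tK$ is big for all $t\in\Q$ such that $n\leq t<n^2/6$.
\end{proposition}

\begin{proof}
Put $B:=F+nC-tD$. By Lemma~\ref{lem:int} we have
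\[
B^2=n^2-6t>0\qquad\text{and}\qquad B\cdot D=3>0.
\]
Since $D$ is nef, $B$ is big by \S\ref{sec:big}.
Hence $F+tK\equiv B+(t-n)C$ is big as well.
\end{proof}

Notice that the interval for $t$ is not empty, as $n\geq 7$.

\subsection{}
\label{sec:model}

It remains to find projective models of $Y$ whose degree is linear in $a$
and whose class of hyperplane sections is the sum of $F$ and an effective class.
We regard $T$ as a $G$-invariant divisor of degree $n$ on $E$, and for $c\geq1$ we consider the line bundle
\[
\cL_c:=\cO_E(cT)\boxtimes\cO_\Gamma(1)
\]
on $E\times\Gamma$. Its numerical class is $cn\,f+(a+1)e$, so that $\cL_c^2=2cn(a+1)$.

For $c\geq0$, let $V_c$ be the space of meromorphic functions $h$ on $E$
that have poles only in $T$, of order at most $c$, and that satisfy
\[
h(u+b)=\chi(b)^{-1}h(u)\qquad\text{for all } b\in T.
\]
The covering $E\to E'$ is \'etale with group $T$.
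Hence $V_c$ is the space of sections of $M\otimes\cO_{E'}(c[0])$ for a line bundle $M$ of degree zero on $E'$.
We have $V_0=0$ because $\chi$ is nontrivial, and $\dim V_c=c$ by the Riemann-Roch theorem.
We choose $h_0,h_1,h_2\in V_3$ such that $h_i$ has a pole of order exactly $i+1$ at the origin, and we put $h_3:=w\,h_0$.
These four functions form a basis of $V_4$. For $h\in V_4$ the expression
\[
z_h(u,x):=h(u)\,x_0+h(\omega u)\,x_1+h(\omega^2u)\,x_2
\]
defines a section of $\cL_4$.
It is invariant under $b\in T$, since $h(\omega^j(u+b))=\chi_j(b)^{-1}h(\omega^ju)$.
It is also invariant under $\tau$, which permutes its three terms.
We abbreviate $z_i:=z_{h_i}$ and define $X_a\subset\PP^3$ as the closure of the image of the $G$-invariant map
\[
\eta:=(z_0:z_1:z_2:z_3)\colon E\times\Gamma\dashrightarrow\PP^3.
\]

\begin{lemma}
\textbf{(model in $3$-space)}
\label{lem:p3}
\begin{itemize}[topsep=0pt,itemsep=0pt]
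\itm{a}
The map $\eta$ induces a birational map $Y\dashrightarrow X_a$, and the rational function $z_3/z_0$ defines the fibration $\psi$.
\itm{b}
We have $\deg X_a\leq\frac53(a+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Since $w(\omega u)=w(u)$, we have $z_3=w(u)\,z_0$.
The vector $(z_0,z_1,z_2)$ is obtained from $(x_0,x_1,x_2)$ by applying the matrix
\[
\Theta(u):=\bigl(h_i(\omega^ju)\bigr)_{0\leq i,j\leq2}.
\]
Let $c_iu^{-i-1}$ be the leading term of $h_i$ at the origin.
The coefficient of $u^{-6}$ in $\det\Theta(u)$ equals $c_0c_1c_2\det(\omega^{-(i+1)j})_{i,j}$.
This is nonzero, as the last factor is the Vandermonde determinant of three distinct numbers.
Thus $\Theta(u)$ is invertible for general $u$. In particular $z_0\neq0$, because $\Gamma$ is not a line.

Consider the dense $G$-invariant open set where $u\notin T$, $\det\Theta(u)\neq0$ and $z_0\neq0$.
Suppose that two of its points $(u,x)$ and $(u',x')$ have the same image.
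Then $w(u)=w(u')$, so after applying an element of $G$ we may assume that $u=u'$.
Since $\Theta(u)$ is invertible, we get $x=x'$.
Hence $\eta$ induces a birational map $Z\dashrightarrow X_a$, and $z_3/z_0=w$ defines $\psi$.

b) For $u\in E$, let $\varepsilon_u\colon V_4\to\C$ evaluate a function at $u$ as a section of $\cO_E(4T)$,
with respect to some trivialization of the fiber.
Up to a nonzero scalar, $\varepsilon_u$ is the evaluation of sections of $M\otimes\cO_{E'}(4[0])$ at the image of $u$ in $E'$.
Thus it depends, up to a nonzero scalar, only on this image.
It is nonzero, since a line bundle of degree four on $E'$ has no base points.
For suitable trivializations, the restriction of $z_h$ to $\{u\}\times\Gamma$ is the linear form
\[
\varepsilon_u(h)\,x_0+\varepsilon_{\omega u}(h)\,x_1+\varepsilon_{\omega^2u}(h)\,x_2.
\]
It follows that no curve $\{u\}\times\Gamma$ lies in the base locus of $\eta$.
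A general such curve has no base points by the proof of a), and so the base locus is finite.

Multiplication by $\omega$ has three fixed points on $E'$, and there are $3n$ points $u\in E$ over them.
For each such $u$ the functionals $\varepsilon_u$, $\varepsilon_{\omega u}$ and $\varepsilon_{\omega^2u}$ are proportional.
Therefore all $z_h$ restrict on $\{u\}\times\Gamma$ to multiples of one nonzero linear form,
whose zero scheme has length $a+1$.
Hence the base scheme of $\eta$ has length at least $3n(a+1)$.

The zero divisors of two general sections $z_h$ and $z_{h'}$ meet in a finite scheme of length $\cL_4^2=8n(a+1)$,
and this scheme contains the base scheme.
Outside the base locus it contains the $3n\deg X_a$ preimages of the points where a general line meets $X_a$.
We conclude that $3n\deg X_a\leq 8n(a+1)-3n(a+1)$.
\end{proof}

\begin{lemma}
\textbf{(smooth model)}
\label{lem:smooth}
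\\
There is a very ample class $H$ on $Y$ such that $H^2=882(a+1)-15$
and $H-3F$ is numerically equivalent to an effective class.
\end{lemma}

\begin{proof}
We first embed $(E\times\PP^2)/T$.
For $j\in\Z/3\Z$, the functions $h(\omega^ju)$ with $h\in V_3$ form a complete linear series of degree three on $E'$,
which embeds $E'$ as a plane cubic.
The products $h(\omega^ju)\,x_j$, for all $h\in V_3$ and all $j$, span a $9$-dimensional space of $T$-invariant sections of
$\cO_E(3T)\boxtimes\cO_{\PP^2}(1)$ without common zeros.
They define a morphism from the $\PP^2$-bundle $(E\times\PP^2)/T$ over $E'$ to $\PP^8$, which embeds every fiber linearly.
The set where $x_j\neq0$ is the preimage of the open set of $\PP^8$ on which the projection to the $j$-th block of three coordinates is defined,
and this projection recovers the point of $E'$.
Hence the morphism is a closed embedding.
It is equivariant for a linear action of $G/T\cong\Z/3\Z$ on $\PP^8$, because $\tau$ permutes the three blocks.
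Thus $Z$ is a closed subvariety of $\PP^8/(G/T)$.

We diagonalize the action on $\PP^8$, so that the invariant forms are spanned by monomials.
Among five residues modulo $3$ there are always three with sum zero,
since either all residues occur or one occurs three times.
By induction, every invariant monomial of degree $3k$ is a product of $k$ invariant monomials of degree three.
Hence the invariant cubic forms embed $\PP^8/(G/T)$.
We obtain a very ample class $A$ on $Z$ with $q^*A=\cL_3^{\otimes3}$.
We denote its pullback to $Y$ by $A$ as well. By \eqref{eqn:pull} we have
\[
A\equiv 3F+(a+1)D\qquad\text{and}\qquad A^2=18(a+1).
\]

Let $\cI$ be the ideal sheaf of the reduced set of the six singular points of $Z$.
A point of type $\frac13(1,1)$ is the vertex of the cone over a twisted cubic,
and a point of type $A_2$ has the local equation $xy=z^3$.
In both cases one blowup of the point gives the minimal resolution,
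and the maximal ideal pulls back to the ideal of the reduced exceptional divisor.
Thus $Y$ is the blowup of $\cI$, and $\cI\cO_Y=\cO_Y(-\Delta)$, where $\Delta$ is the sum of the exceptional curves of $\sigma$.
We have $A\cdot\Delta=0$ and $\Delta^2=-3\cdot3-3\cdot2=-15$.

The sheaf $\cI(6A)$ is generated by global sections, as $\cI$ is the product of the ideals of six points.
Therefore $6A-\Delta$ has no base points, and together with $\sigma$ it embeds $Y$ in the product of $Z$ and a projective space.
It follows that $H:=7A-\Delta$ is very ample.
Finally, $H^2=49\cdot18(a+1)-15$ and $H-3F\equiv(a+1)D+(6A-\Delta)$.
\end{proof}

\begin{theorem}
\textbf{(rational surfaces of large level)}
\label{thm:main}
\\
Let $a\geq3$ be an integer with $a\not\equiv2\pmod 3$ and let $n:=a^2-a+1$.
\begin{itemize}[topsep=0pt]
\itm{a}
The surface $X_a\subset\PP^3$ is rational and satisfies
\[
\deg X_a\leq\tfrac53(a+1),\qquad \level X_a\geq\tfrac16n^2,\qquad \mdeg X_a\geq\tfrac13n^2.
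\]
Every parametrization of $X_a$, birational or not, has degree at least $\frac12n^2$.

\itm{b}
There is a smooth surface $X'_a\subset\PP^5$, isomorphic to a blowup of the plane in ten points, such that
\[
\deg X'_a=882(a+1)-15,\qquad \level X'_a\geq\tfrac12n^2,\qquad \mdeg X'_a\geq n^2.
\]
Every parametrization of $X'_a$, birational or not, has degree at least $\frac32n^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t\in\Q$ with $n\leq t<n^2/6$, so that $F+tK$ is big by Proposition~\ref{prp:big}.

a) By Lemma~\ref{lem:rat} and Lemma~\ref{lem:p3}, the surface $X_a$ is rational and its degree is as asserted.
Let $\rho\colon\tilde Y\to Y$ be a sequence of blowups such that $\tilde Y\to X_a$ is a morphism,
and let $\tilde H$ be the pullback of the class of hyperplane sections.
The coordinates $z_0$ and $z_3$ are sections of $\tilde H$ whose quotient defines $\psi\circ\rho$.
Hence the zero divisor of $z_0$ contains a fiber of $\psi\circ\rho$, so that $\tilde H-\rho^*F$ is effective.
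The class $K_{\tilde Y}-\rho^*K$ is effective too, and therefore
\[
\tilde H+tK_{\tilde Y}=\rho^*(F+tK)+(\tilde H-\rho^*F)+t\,(K_{\tilde Y}-\rho^*K)
\]
is big. Letting $t$ tend to $n^2/6$ we find that $\level X_a\geq n^2/6$.
The remaining assertions follow from Lemma~\ref{lem:level}.

b) We embed $Y$ with the class $H$ of Lemma~\ref{lem:smooth} and let $X'_a$ be a general projection to $\PP^5$.
This projection is an isomorphism that preserves the degree, and $Y$ is a blowup in ten points by Lemma~\ref{lem:rat}.
The class $H+3tK=3(F+tK)+(H-3F)$ is big, and thus $\level X'_a\geq n^2/2$.
We conclude again with Lemma~\ref{lem:level}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The upper bounds are contained in Proposition~\ref{prp:upper}.

For the lower bounds in a), b) and c), let $a+1$ be the largest integer that is smaller than $\frac35(d+1)$ and not divisible by $3$.
Since $d\geq6$, we have $a\geq3$.
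Moreover, $\deg X_a\leq\frac53(a+1)<d+1$ and $a+1\geq\frac35(d+1)-2$.
The last inequality implies that $a-\frac12>\frac35(d-5)$, and so
\[
n^2>\left(a-\tfrac12\right)^4>\tfrac{81}{625}(d-5)^4>\tfrac18(d-5)^4.
\]
The three lower bounds now follow from Theorem~\ref{thm:main}.a).

Assertion d) follows from Theorem~\ref{thm:main}.b), since $\deg X'_a\leq1200\,a$ and $n\geq\frac12a^2$.
\end{proof}

\begin{example}
\textbf{\textit{(small degrees)}}
\label{exm:table}
\\
For $a=3$ the curve $\Gamma$ is the Klein quartic and $G$ is the nonabelian group of order $21$.
The table lists the bounds of Theorem~\ref{thm:main}.a) for the first values of $a$.
\begin{center}
\begin{tabular}{|l||r|r|r|r|r|r|r|}
\hline
$a$                  & 3  & 4  & 6   & 7   & 9    & 10   & 12   \\
$n$                  & 7  & 13 & 31  & 43  & 73   & 91   & 133  \\
\hline
$\deg X_a$ at most   & 6  & 8  & 11  & 13  & 16   & 18   & 21   \\
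$\mdeg X_a$ at least & 17 & 57 & 321 & 617 & 1777 & 2761 & 5897 \\
$\pdeg X_a$ at least & 25 & 85 & 481 & 925 & 2665 & 4141 & 8845 \\
\hline
\end{tabular}
\end{center}
\fin
\end{example}

\begin{remark}
\textbf{\textit{(ten points are needed)}}
\label{rmk:ten}
\\
Suppose that $X$ is a smooth surface of degree $d$ that is a blowup of the plane in at most nine points.
A cubic passes through these points, so $-K_X$ is effective and $H\cdot K_X\leq-1$.
If a positive multiple of $H+tK_X$ is effective and $t\geq0$, then $0\leq H\cdot(H+tK_X)\leq d-t$.
Thus $\level X\leq d$.
With the tenth point, the worst case for the level jumps from at most linear to quartic.
\fin
\end{remark}

\section{Computing the implicit equations}
\label{sec:alg}

The surfaces $X_a$ were defined in \S\ref{sec:model} by means of meromorphic functions.
We now describe them algebraically in terms of the curve $E'\colon w^2=v^3+1$, on which $\omega$ acts by $(v,w)\mapsto(\omega v,w)$.
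As a section of a line bundle of degree one on $E'$, the function $h_0$ has a single zero $p\in E'$, and $p\neq0$.

\begin{lemma}
\textbf{(the zero of $h_0$)}
\label{lem:p}
\\
The function $m(u):=h_0(u)^a\,h_0(\omega u)$ is a rational function on $E'$ with divisor
\begin{equation}
\label{eqn:div}
a[p]+[\omega^2p]-(a+1)[0].
\end{equation}
The point $p$ generates the kernel of $a+\omega^2$ on $E'$, and each generator arises from some choice of $\chi$.
\end{lemma}

\begin{proof}
The function $m$ is $T$-invariant by \eqref{eqn:chi}, and its divisor is read off from that of $h_0$.
By Abel's theorem we have $(a+\omega^2)p=0$.
The divisor $k[p]-k[0]$ is principal if and only if $h_0^k$ is $T$-invariant, that is, if and only if $n$ divides $k$.
Thus $p$ has order $n$, which is the order of the kernel of $a+\omega^2$.
The point $p$ determines $h_0$ up to a scalar, and hence it determines $\chi$.
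Since there are as many injective characters of $T$ as there are generators of the kernel, each generator occurs.
\end{proof}

\begin{algorithm}
\textbf{(implicit equation)}
\label{alg:eq}
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item \textbf{Input:}
An integer $a\geq3$ with $a\not\equiv2\pmod3$.

\item \textbf{Output:}
An irreducible polynomial in $z_1$, $z_2$ and $z_3$ that defines a surface $X_a$ in the chart $z_0=1$.

\item \textbf{Method:}
\begin{enumerate}[topsep=0pt,itemsep=2pt]
\item
Compute a generator $p=(v_p,w_p)$ of the kernel of $a+\omega^2$ on $E'$
and a rational function $m$ on $E'$ with divisor \eqref{eqn:div}.
Set $r:=(w+w_p)/(v-v_p)$.

\item
For $j\in\Z/3\Z$ set $m_j:=m(\omega^jv,w)$ and $r_j:=r(\omega^jv,w)$.
Solve the linear system
\[
\sum_j y_j=z_0,\qquad \sum_j r_j\,y_j=z_1,\qquad \sum_j\omega^jv\,y_j=z_2
\]
for $y_0$, $y_1$ and $y_2$ over the function field of $E'$.

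\item
Substitute the solution in $\sum_j y_j^a\,y_{j+1}/m_j$.
The result is a form in $z_0$, $z_1$ and $z_2$ with coefficients in $\C(w)$.
Rescale it to a form $P(w;z_0,z_1,z_2)$ whose coefficients are coprime polynomials in $w$.

\item
\textbf{return} $P(z_3;1,z_1,z_2)$.
\fin
\end{enumerate}
\end{itemize}
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg:eq} returns an equation for $X_a$, and this equation can be chosen with coefficients in a number field.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:p} we may choose $\chi$ such that $h_0$ vanishes at $p$ and $m=h_0(u)^ah_0(\omega u)$ up to a scalar.
The order $n$ of $p$ is odd, so $w_p\neq0$ and the poles of $r$ are simple poles at $0$ and $p$.
We may therefore take $h_1:=r\,h_0$ and $h_2:=v\,h_0$ in \S\ref{sec:model}.
With $y_j:=h_0(\omega^ju)\,x_j$, the system in step~2 is the definition of $z_0$, $z_1$ and $z_2$.
It has a unique solution because $\det\Theta\neq0$.
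Up to a common scalar we have $y_j^ay_{j+1}/m_j=x_j^ax_{j+1}$, so the form in step~3 is the equation of $\Gamma$ in the new coordinates.

Replacing $v$ by $\omega v$ shifts the indices of $r_j$, $m_j$ and $y_j$ by one and leaves this form unchanged.
Thus its coefficients lie in $\C(w)$.
For general $w$ the form defines a smooth plane curve, so $P$ is irreducible.
As $w=z_3/z_0$, the output is irreducible and vanishes on $X_a$.
All steps can be carried out over the field $\Q(\omega,v_p,w_p)$, which is a number field since $p$ is a torsion point.
\end{proof}

\end{document}
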